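\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{The 6-vertex model and deformations of the Weyl--Kac character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct square ice models whose partition functions deform the Weyl--Kac
character formula, for all seven classical families of affine Lie algebras. In
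type $A$ the model lives on a cylinder and gives an affine version of Tokuyama's
formula. Up to an explicit factor, it computes the spherical Whittaker function
of the $p$-adic loop group and of its metaplectic covers of every degree. For the
other six families the model has two sets of nested bends. We evaluate it at the
free-fermion point, and obtain multiparameter deformations of the Macdonald
identities and of affine characters. The finite bent ice of Brubaker and Schultz
is a degenerate case.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible character $\chi_\lambda$ of $GL(r)$ is a quotient of two
alternating sums, and it is also a sum over Gelfand--Tsetlin patterns. Tokuyama
\cite{Tok} found an identity that contains both descriptions:
\begin{equation}\label{tok}
\sum_{P}G(P)\,e^{\mathrm{wt}(P)}
=e^{\rho}\prod_{\alpha>0}(1-ve^{-\alpha})\,\chi_\lambda .
\end{equation}
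Here $P$ runs over strict patterns with top row $\lambda+\rho$, and $G(P)$ is a
product of factors $-v$ and $1-v$. The left side is the partition function of a
six-vertex model \cite{BBFice}. The right side is the Casselman--Shalika formula
for the spherical Whittaker function. If $-v$ and $1-v$ are replaced by Gauss
sums, the left side computes Whittaker functions on metaplectic covers
\cite{BBF,McN,CO,Pus}, and it is again a partition function \cite{BBB}.

For other finite root systems there are formulas of Hamel and King \cite{HK02}
and of Friedberg and Zhang \cite{FZ}; see \cite{Les} for $G_2$ and for the
difficulties in general. Brubaker and Schultz \cite{BS} used ice with nested
bends to extend Okada's deformed denominators \cite{Oka} to characters of
classical groups. They proved that their partition functions are divisible by a
deformed denominator, and left the quotient undetermined. Hamel and King
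\cite{HK15} evaluated it for the odd orthogonal models.

The right side of \eqref{tok} has an affine analogue. Patnaik \cite{Pat} proved a
Casselman--Shalika formula for $p$-adic loop groups, and Patnaik and Pusk\'as
\cite{PP} extended it to metaplectic covers. Affine Gelfand--Tsetlin patterns are
available too \cite{Tin,FFNR}. We know of no analogue of \eqref{tok} that joins
the two. The closest results are a pattern formula for affine Hall--Littlewood
functions \cite{FM}, and a formula of Kim and Lee \cite{KL} which sums over a
tensor product of two crystals and does not treat covers. One obstacle is that an
affine pattern has no top row from which to start an induction. Another is that
functional equations alone do not determine the answer.

This paper supplies such a formula, together with affine bent ice for the
remaining classical types. We write $(z;q)=\prod_{l\ge0}(1-zq^l)$.

\begin{maintheorem}\leavevmode
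\begin{enumerate}
\item Let $r\ge2$ and $n\ge1$, let $\lambda$ be any dominant weight of type
$A_{r-1}^{(1)}$, and put $q=e^{-\delta}$. The sum $\cZ(\mathfrak A^\ell)$ of
products of Gauss sums over strict affine patterns equals
$(v^rq^n;q^n)/(q^n;q^n)$ times the normalized spherical Whittaker function of the
$n$-fold cover of the loop group. For $n=1$,
\[
\cZ(\mathfrak A^\ell)=\frac{(vq;q)}{(q;q)}\;e^\rho
\prod_{\alpha>0}(1-ve^{-\alpha})^{\mult\alpha}\,\chi_\lambda .
\]
(Theorem~\ref{thmA} and Corollary~\ref{corA})
\item For each of $B_r^{(1)}$, $C_r^{(1)}$, $D_r^{(1)}$, $A_{2r-1}^{(2)}$,
$A_{2r}^{(2)}$ and $D_{r+1}^{(2)}$ there are ice models $\fM^\ell$, with two free
Boltzmann weights in each row, such that:
\begin{enumerate}
\item $\cZ(\fM^\rho)$ is an explicit product of binomials that deforms the
Weyl--Kac denominator. (Theorem~\ref{thmrho})
\item $\cZ(\fM^\ell)/\cZ(\fM^\rho)$ is a Fourier coefficient of an explicit
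product of theta functions. (Theorem~\ref{thmB})
\item One specialization gives the Weyl--Kac character formula, and another
evaluates finite bent ice. (Corollary~\ref{corB} and the remark after it)
\end{enumerate}
\end{enumerate}
\end{maintheorem}

In part (1), $v=0$ gives the pattern formula for a character of
$\widehat{\mathfrak{gl}}_r$, and $v=1$ gives the Weyl--Kac formula. The identity
that we prove is algebraic; its $p$-adic interpretation rests on \cite{Pat,PP}.
Part (2) has the same limitations as its finite counterpart. The quotient depends
on the deformation parameters, so it does not match the Casselman--Shalika
formula, and spin weights do not occur.

We do not use the Yang--Baxter equation. On the cylinder we factor each row
transfer matrix and move one factor repeatedly around the trace. What remains is
an alternating series with a single dominant term. The factorization is suggested
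by the vertex operators of \cite{KMS,BBBG}. Moving operators around a trace, or
reflecting them between two boundaries, is the method used for Schur processes in
\cite{Bor,BBNV}. For bent ice, we obtain a general weight from the denominator in
higher rank by sending some of the spectral parameters to infinity.

\section{Ice models for affine types}\label{models}

We describe a six-vertex state by its occupied edges. These form paths that
travel down and to the right. Row numbers increase downward and column numbers
increase to the right.

\subsection{Cylindric ice}
Fix $r\ge2$, $n\ge1$, $v\ne0$, and a function $g$ on $\Z/n\Z$ with
\[
g(0)=-v,\qquad g(a)g(-a)=v\quad(a\ne0).
\]
Normalized Gauss sums are the main example. Put $h(a)=1-v$ if $n\mid a$, and
$h(a)=0$ otherwise.

Let $\alpha_i$, $i\in\Z/r\Z$, be the simple roots of $\widehat{\mathfrak{sl}}_r$.
Put $z_i=e^{-\alpha_i}$, $z_{ij}=z_iz_{i+1}\cdots z_{j-1}$ for $i<j$, and
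$q=z_1\cdots z_r$. Given a dominant integral weight $\lambda$, choose integers
$\ell_j$, $j\in\Z$, with
$\ell_j-\ell_{j+1}=\langle\lambda+\rho,\alpha_j^\vee\rangle$. Then
$\ell_{j+r}=\ell_j-k$, where $k$ is the level of $\lambda+\rho$.

Let $\cF_i$ be the set of strictly decreasing integer sequences
$\mu=(\mu_j)_{j>i}$ such that $\mu_j\ge\ell_j$, with equality for large $j$. Put
$|\mu|=\sum_j(\mu_j-\ell_j)$, and define $S\colon\cF_i\to\cF_{i+r}$ by
$(S\mu)_{j+r}=\mu_j-k$. A \emph{state} of $\mathfrak A^\ell$ is a family
$\mu^i\in\cF_i$, $i\in\Z$, with
\[
\mu^{i-1}_j\le\mu^i_j\le\mu^{i-1}_{j-1}\quad(j>i),\qquad \mu^{i+r}=S\mu^i .
\]
These are the strict affine Gelfand--Tsetlin patterns for $\lambda+\rho$. In the
ice picture, path $j$ moves in row $i<j$ from column $\mu_j^{i-1}$ to column
$\mu_j^i$, and in row $j$ it leaves to the right. The periodicity rolls the plane
into a cylinder.

For interleaving $\mu\in\cF_{i-1}$ and $\nu\in\cF_i$, put
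$m_j=\sum_{j'\ge j}(\nu_{j'}-\mu_{j'})$ and
\[
G(\mu,\nu)=\prod_{j>i}
\begin{cases}
1&\text{if }\nu_j=\mu_j,\\
h(m_j)&\text{if }\mu_j<\nu_j<\mu_{j-1},\\
g(m_j)&\text{if }\nu_j=\mu_{j-1}.
\end{cases}
\]
Put $G(\mu,\nu)=0$ if the sequences do not interleave. We use the same formula
for finite sequences. These are the weights of metaplectic ice: $m_j$ counts the
occupied horizontal edges to the left of the vertex. The partition function is
\[
\cZ(\mathfrak A^\ell)=e^{\lambda+\rho}\sum_{\text{states}}\
\prod_{i=1}^rG(\mu^{i-1},\mu^i)\,z_i^{|\mu^i|}.
\]

Each coefficient is a finite sum. Indeed, $\mu^i_j$ increases weakly with $i$, so
periodicity gives
\begin{equation}\label{decay}
\mu^i_{j+r}-\ell_{j+r}\le\mu^i_j-\ell_j .
\end{equation}
Hence $\mu^i_j=\ell_j$ for $j>i+r|\mu^i|$.

\subsection{Doubly bent ice}
Fix $r\ge2$ and $m\ge0$, put $k=r+m$, and write
\[
\{1,\dots,k\}=\{\ell_1<\dots<\ell_r\}\sqcup\{s_1<\dots<s_m\}.
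\]
The grid has rows $1,\dots,r$ and columns indexed by $\Z$. \emph{Level} $i$ is
the set of vertical edges below row $i$, and level $0$ lies above row $1$. A
vertex in row $j$ has weight
\begin{itemize}
\item $x_j$ if a single path crosses it horizontally;
\item $y_j$ if a single path crosses it vertically;
\item $1+x_jy_j$ if a single path enters from the left and turns down;
\item $1$ in the other three cases.
\end{itemize}
These are the free-fermionic weights with $a_1=a_2=c_2=1$.

Choose a type $B$, $C$ or $D$ for the top boundary, and another for the bottom.
The first choice determines $p,\kappa,f$ and the second determines
$p',\kappa',f'$, by the following table, where $\I=\sqrt{-1}$.
\begin{center}
\begin{tabular}{|c|cc|cc|c|c|}\hline
type&$p$&column $p$&$p'$&column $p'$&$\kappa,\ \kappa'$&$f(X),\ f'(X)$\\\hline
$B$&$1/2$&none&$k+1/2$&none&$\I$&$1+\I X$\\
$C$&$0$&empty&$k+1$&occupied&$1$&$1+X^2$\\
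$D$&$1$&occupied&$k$&empty&$1$&$1$\\\hline
\end{tabular}
\end{center}
At level $0$, nested bends join the columns $p\pm d$, $d>0$. At level $r$, nested
bends join the columns $p'\pm d$. The table prescribes column $p$ at level $0$
and column $p'$ at level $r$. Exactly one end of each bend is occupied. If it is
the right end, the bend has weight $1$. Otherwise the bend is \emph{reversed},
and its weight is $\kappa$ at the top and $\kappa'u^{2d}$ at the bottom. For
these models we put $q=u^2$ and
\[
L=2(p'-p)=2k-2+\deg f+\deg f'.
\]

The \emph{ground state} is defined as follows. At level $0$, occupy the columns
$c\ge1$, and then reverse every bend whose right end is $s_a+Ll$ with $l\ge0$. In
row $j$, the horizontal edges to the right of column $\ell_j$ are occupied and
the others are empty. Thus row $j$ deletes column $\ell_j$ from the set of
occupied columns. The conditions at level $r$ hold because the reflections in $p$
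and $p'$ compose to a translation by $L$.

A \emph{state} of $\fM^\ell$ satisfies the boundary conditions and differs from
the ground state on finitely many edges. Its weight is the product of its local
weights divided by those of the ground state. The sum of these weights is
$\cZ(\fM^\ell)$; it converges by Lemma~\ref{height}. When $m=0$ we write
$\fM^\rho$.

\section{Boltzmann weights and the Chinta--Gunnells action}

In this section the root system is either $A_{r-1}^{(1)}$ or $A_{N-1}$. In the
second case the weights are $b\in\Z^N$, with $e^b=x^b$ and $z_i=x_{i+1}/x_i$.
Rational functions are expanded in positive powers of the $z_i$.

For $d=\langle b,\alpha_i^\vee\rangle$, let $\bar d\in[0,n)$ be the residue of
$-d$ modulo $n$, and put
\begin{equation}\label{CG}
\sigma_ie^b=e^{s_ib}\;\frac{(1-v)z_i^{\bar d}-g(d)(1-z_i^n)}{1-vz_i^n}.
\end{equation}
Extend this by $\sigma_i(\phi\,e^b)=(s_i\phi)\,\sigma_ie^b$ for rational functions
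$\phi$ of the $z_j^n$. The $\sigma_i$ generate an action $w\mapsto\sigma_w$ of
the Weyl group $W$ \cite{CG,CGP,LZ}. This is the Chinta--Gunnells action, shifted
by $\rho$. If $n\mid d$ then $\sigma_ie^b=e^{s_ib}$.

Put
\[
\gamma(t)=\frac{1-vt^n}{1-t^n},\qquad T_i=\gamma(z_i)(1-\sigma_i)-1 .
\]
The $T_i$ satisfy the braid relations and $(T_i+1)(T_i-v)=0$. In type $A_{N-1}$,
\begin{equation}\label{symm}
\sum_{w}T_w=\Delta_N\sum_w\sgn(w)\,\sigma_w,\qquad
\Delta_N=\prod_{i<j}\gamma(x_j/x_i).
\end{equation}
See \cite{CGP} for these facts. From \eqref{CG}, $T_ie^b=-e^b$ if $d=0$, and
\begin{equation}\label{rankone}
T_ie^b=e^b\Bigl(\sum_{0<t<d}h(t)z_i^t+g(d)z_i^d\Bigr)\qquad\text{if }d>0 .
\end{equation}

\begin{lemma}\label{straight}
For any $b$, the series $(1-\sigma_i)e^b$ is a linear combination of series
$(1-\sigma_i)e^{b'}$, where $\langle b',\alpha_i^\vee\rangle>0$ and $b'$ lies on
the segment from $b$ to $s_ib$.
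\end{lemma}

\begin{proof}
If $d=0$ the series is zero. If $d<0$, apply $(1+T_i)(T_i-v)=0$ to $e^{s_ib}$ and
use \eqref{rankone}. The coefficient $g(-d)$ of $(1+T_i)e^b$ is nonzero, so we
may solve for this term and use induction on $|d|$.
\end{proof}

Call a series \emph{$i$-alternating} if its restriction to each $\alpha_i$-string
is a finite linear combination of series $(1-\sigma_i)e^b$. By
Lemma~\ref{straight}, the highest weight $b$ of a nonzero restriction satisfies
$\langle b,\alpha_i^\vee\rangle>0$. For strictly dominant $b$ put
\[
A_b=\sum_{w\in W}\sgn(w)\,\sigma_we^b .
\]

\begin{lemma}\label{alt}
The series $A_b$ is well defined and is $i$-alternating for all $i$. Its only
term of dominant weight is $e^b$. In type $A_{N-1}$, if $x^a$ occurs in $A_b$
then $\max_ja_j\ge b_1$.
\end{lemma}

\begin{proof}
Let $N(w)=\{\beta>0:w^{-1}\beta<0\}$. If $s_iw>w$ then
$N(s_iw)=\{\alpha_i\}\cup s_iN(w)$. By induction and \eqref{CG}, $\sigma_we^b$ is
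$e^{wb}$ times a polynomial in the $e^{-\beta}$, $\beta\in N(w)$, divided by
$\prod_{\beta\in N(w)}(1-ve^{-n\beta})$. So every weight $a$ of $\sigma_we^b$
satisfies
\[
a\le wb\qquad\text{and}\qquad w^{-1}a\ge b .
\]
The first inequality shows that $A_b$ is well defined, and the second gives the
last assertion. If $a$ is dominant and $w\ne1$, then $w^{-1}a\le a\le wb<b$,
which is a contradiction.

Now write $A_b=\sum_{s_iw>w}\sgn(w)(1-\sigma_i)\sigma_we^b$. For these $w$ we
have $\alpha_i\notin N(w)$. So $\sigma_we^b$ meets each $\alpha_i$-string in a
finite set, and $\sigma_i$ acts on it term by term. If it meets a given string,
the coefficients of $\alpha_j$ in $b-wb$ are bounded for $j\ne i$. The
coefficient of $\alpha_i$ is then bounded as well, because
$\langle wb,\alpha_i^\vee\rangle>0$. So only finitely many $w$ contribute to each
string.
\end{proof}

For $b\in\Z^N$ put $W_b=\sum_wT_wx^b$. By \eqref{symm}, $W_b=0$ if
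$b_i=b_{i+1}$. For strictly decreasing $\mu$ we have $W_\mu=\Delta_NA_\mu$, and
these polynomials are linearly independent. The next result is the finite
metaplectic Tokuyama formula \cite{BBF,McN,CO,Pus}. We include a short proof,
which also fixes the conventions.

\begin{proposition}\label{branch}
For strictly decreasing $\mu=(\mu_1,\dots,\mu_N)$,
\[
W_\mu(x_1,\dots,x_N)=\sum_\nu G(\mu,\nu)\,x_1^{\mu_1-m(\mu,\nu)}\,
W_\nu(x_2,\dots,x_N).
\]
Here $\nu=(\nu_2,\dots,\nu_N)$ is strictly decreasing and
$m(\mu,\nu)=\sum_{j\ge2}(\nu_j-\mu_j)$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Let $\Sigma$, $\Sigma'$
and $\Sigma''$ be the sums of $T_w$ over $S_N$, over the stabilizer of $1$, and
over the stabilizer of both $1$ and $2$. With $C=1+T_2+T_3T_2+\cdots$, coset
decompositions give $\Sigma'=C\Sigma''$ and $\Sigma=\Sigma'+CT_1\Sigma'$.

Write $\mu=(\mu_1,\mu')$, and allow $\mu_1=\mu_2$ for the moment. Apply the
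induction hypothesis to $\Sigma'x^\mu=x_1^{\mu_1}W_{\mu'}$. With
$m=m(\mu',\nu')$ and $d=\mu_1-\mu_2+m$, we get
\[
x_1^{-\mu_1}W_\mu=W_{\mu'}+\sum_{\nu'}G(\mu',\nu')\sum_t
c_d(t)\,x_1^{-t}\,W_{(\mu_2-m+t,\,\nu')}.
\]
Here $c_d(t)$ is the coefficient of $z_i^t$ in \eqref{rankone}, and
$c_0(t)=-\delta_{t,0}$. When $\mu_1=\mu_2$ the left side is zero. Subtract that
instance from the instance with $\mu_1>\mu_2$. The result is
\begin{multline*}
x_1^{-\mu_1}W_\mu=\sum_{\nu'}G(\mu',\nu')\Bigl(
\bigl(h(m)-g(m)\bigr)x_1^{-m}W_{(\mu_2,\nu')}\\
+\sum_{m<t\le d}c_d(t)\,x_1^{-t}\,W_{(\mu_2-m+t,\,\nu')}\Bigr).
\end{multline*}
The inner sum gives exactly the required terms with $\nu_2>\mu_2$.

In the remaining term we may assume $\nu_3<\mu_2$, since otherwise
$W_{(\mu_2,\nu')}=0$. If $m>0$, let $j\ge3$ be least with $\nu_j>\mu_j$. Then
$\nu_j<\mu_{j-1}$, by this assumption if $j=3$ and by strictness if $j>3$. So
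$G(\mu',\nu')$ contains the factor $h(m)$. Every nonzero term therefore has
$n\mid m$, and then $h(m)-g(m)=1$. This gives the required terms with
$\nu_2=\mu_2$.
\end{proof}

\section{Computing the partition function on the cylinder}

Call a matrix indexed by decreasing sequences \emph{raising} if its $(\mu,\nu)$
entry vanishes unless $\nu_j\ge\mu_j$ for all common indices $j$. Call it
\emph{stable} if an entry with $\mu_N=\nu_N$ is unchanged when these last parts
are deleted. The matrix $G$ has both properties.

\begin{lemma}\label{mult}
Let $\phi(t)$ be a power series in $t^n$ with constant term $1$. There is a
raising stable matrix $M_\phi$ such that
\[
\phi(x_1)\cdots\phi(x_N)\,W_\mu=\sum_\nu M_\phi(\mu,\nu)\,W_\nu .
\]
\end{lemma}

\begin{proof}
Symmetric functions of the $x_j^n$ commute with the $T_i$. So each homogeneous
part of the left side is a combination of $W_b$ with $b_j\ge\mu_j$ for all $j$.
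If $b_i<b_{i+1}$, Lemma~\ref{straight} replaces $W_b$ by terms $W_{b'}$ with
$b'_i>b'_{i+1}\ge b_i$. These still satisfy $b'_j\ge\mu_j$. Each step lowers
$\sum b_j^2$, or preserves it and removes an inversion. So the process stops, and
$M_\phi$ is raising.

By iterating Proposition~\ref{branch}, we see that $W_\mu$ equals
$x_N^{\mu_N}W_{(\mu_1,\dots,\mu_{N-1})}$ plus higher powers of $x_N$. Comparing
coefficients of $x_N^{\mu_N}$ proves stability.
\end{proof}

Let $M(t)$ be the matrix attached to $\phi(x)=\gamma(tx)$. The matrices $M(t)$
commute with each other, and $M(1)^{-1}=M_{1/\gamma}$. Put $\Psi=G\,M(1)^{-1}$.
Dividing Proposition~\ref{branch} by $\Delta_N$ gives
\begin{equation}\label{psi}
A_\mu(x_1,\dots,x_N)=\sum_\nu\Psi(\mu,\nu)\,x_1^{\mu_1-m(\mu,\nu)}\,
A_\nu(x_2,\dots,x_N).
\end{equation}
Multiplying Proposition~\ref{branch} by $\prod_j\gamma(tx_j)$ and setting $x_1=1$
gives $M(t)G=\gamma(t)\,GM(t)$. Hence
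\begin{equation}\label{comm}
M(t)\Psi=\gamma(t)\,\Psi M(t).
\end{equation}

By stability, these matrices define matrices indexed by the sets $\cF_i$. They
commute with $S$. Identities between their products persist, because in a product
of raising matrices every intermediate sequence has the same tail as the outer
two. Let $D_i$ be the diagonal matrix on $\cF_i$ with entries $z_i^{|\mu|}$. By
homogeneity,
\begin{equation}\label{grade}
M(t)D_i=D_iM(tz_i).
\end{equation}
Identify $\cF_r$ with $\cF_0$ by $S$. Then
\[
\cZ(\mathfrak A^\ell)=e^{\lambda+\rho}\Tr(GD_1\,GD_2\cdots GD_r).
\]

\begin{proposition}\label{normal}
Put $Y=e^{\lambda+\rho}\Tr(\Psi D_1\cdots\Psi D_r)$. Then
\[
\cZ(\mathfrak A^\ell)=Y\prod_{i=1}^r\prod_{j>i}\gamma(z_{ij}).
\]
\end{proposition}

\begin{proof}
Consider the trace of a cyclic product of the $r$ matrices $\Psi$, the $r$
matrices $D_i$, and finitely many $M(t)$. We require each $t$ to be a nonconstant
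monomial, except that $M(1)$ may stand directly before a $D_i$. The trace is a
sum over cyclic chains of sequences. In a term of given degree, every sequence
$\mu$ in the chain has bounded $|\mu|$. All the matrices are raising, so
\eqref{decay} holds for each of these sequences. There are therefore finitely
many terms in each degree, and we may rearrange freely.

Substitute $G=\Psi M(1)$, and move the factor $M(1)$ that precedes $D_i$ to the
right, using \eqref{grade} and \eqref{comm}. At the successive matrices $\Psi$ it
produces the scalars $\gamma(z_{i,i+1}),\gamma(z_{i,i+2}),\dots$. After $R$ turns
around the trace it has become $M(q^R)=1+O(q^R)$. Do this for $i=1,\dots,r$ and
let $R\to\infty$.
\end{proof}

\begin{theorem}\label{thmA}
For all $r\ge2$, $n\ge1$ and dominant $\lambda$,
\[
\cZ(\mathfrak A^\ell)=\prod_{i=1}^r\prod_{j>i}\frac{1-vz_{ij}^n}{1-z_{ij}^n}\;
\sum_{w\in W}\sgn(w)\,\sigma_we^{\lambda+\rho}.
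\]
\end{theorem}

\begin{proof}
We must show that $Y=A_{\lambda+\rho}$. A chain $\mu^0,\dots,\mu^r=S\mu^0$ with
$|\mu^i|=n_i$ contributes to the weight $b=\lambda+\rho-\sum_{i=1}^rn_i\alpha_i$.
Put $a_i=\ell_i+n_{i-1}-n_i$, extending $n_i$ periodically. Then
\[
\langle b,\alpha_i^\vee\rangle=a_i-a_{i+1},\qquad a_{i+r}=a_i-k .
\]
Below, $A_\mu$ means the finite series attached to a sufficiently long truncation
of $\mu$. By \eqref{psi} and Lemma~\ref{alt}, a product of matrices $\Psi$ from
$\mu$ to $\nu$, with prescribed intermediate degrees, is a coefficient of
$A_\mu$. The exponent of that coefficient consists of the relevant $a_i$ followed
by $\nu$.

\emph{The series $Y$ is $i$-alternating.} Restricting $Y$ to an $\alpha_i$-string
fixes $n_j$ for $j\not\equiv i$. By \eqref{decay}, this leaves finitely many
choices for the corresponding $\mu^j$. Fix them, and put $\mu=\mu^{i-1}$ and
$\nu=\mu^{i+1}$. The sum over $\mu^i$ is then a constant multiple of the
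restriction of $A_\mu$ to the string of exponents $(a_i,a_{i+1},\nu)$. This
restriction is alternating in the first two variables, by Lemma~\ref{alt}. The
claim follows, since the action of $\sigma_i$ on a string depends only on
$a_i-a_{i+1}$.

\emph{The only dominant term of $Y$ is $e^{\lambda+\rho}$.} The coefficient of
$e^b$ in $Y$ is
\[
\sum_{\mu\in\cF_0,\ |\mu|=n_0}\bigl[x^{(a_1,\dots,a_r,\,S\mu)}\bigr]A_\mu .
\]
Let $b$ be dominant, so that $a_1\ge\dots\ge a_r\ge a_1-k$, and suppose the term
for $\mu$ is nonzero. The largest part of $S\mu$ is $\mu_1-k$. So the last
assertion of Lemma~\ref{alt} forces $\mu_1\le a_1$. Then
$\mu_1-k\le a_1-k\le a_r$, and the exponent $(a_1,\dots,a_r,S\mu)$ is weakly
decreasing. By Lemma~\ref{alt} again, this exponent equals $\mu$ and the
coefficient is $1$. Thus $\mu_{j+r}=\mu_j-k$ for all $j$. It follows that
$\mu=\ell$ and that all $n_i$ vanish.

The difference $Y-A_{\lambda+\rho}$ is therefore $i$-alternating for every $i$,
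and has no dominant term. If it were nonzero, a maximal weight in its support
would be the highest weight on each of its strings, and so would be dominant.
Hence the difference is zero.
\end{proof}

We now recall the theorem of Patnaik \cite{Pat} for $n=1$ and of Patnaik and
Pusk\'as \cite{PP} in general. Take a local field whose residue field has order
$v^{-1}\equiv1\pmod{2n}$. Take the $n$-fold cover of the Kac--Moody group of type
$A^{(1)}_{r-1}$, attached to the quadratic form with value $1$ on simple coroots.
Its spherical Whittaker function at $\varpi^\lambda$ is
$v^{\langle\lambda,\rho^\vee\rangle}e^{-\rho}\,\mathcal W_\lambda$, where
\[
\mathcal W_\lambda=\mathfrak m\prod_{\alpha>0}\gamma(e^{-\alpha})^{\mult\alpha}
\,A_{\lambda+\rho},\qquad
\mathfrak m=\frac{(vq^n;q^n)}{(v^rq^n;q^n)}.
\]
Our $g$ is $v$ times their Gauss sum, and our $\sigma_i$ is their
$e^{-n\alpha_i}s_i\star$ conjugated by $e^\rho$. The value of the correction
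factor $\mathfrak m$ is the type $A$ case of the Macdonald--Cherednik formula;
see \cite{BKP}.

\begin{corollary}\label{corA}
We have
$\cZ(\mathfrak A^\ell)=\dfrac{(v^rq^n;q^n)}{(q^n;q^n)}\,\mathcal W_\lambda$. For
$n=1$, the displayed formula in the Main Theorem holds.
\end{corollary}

\begin{proof}
The monomials $z_{ij}$ list each positive real root once and each positive
imaginary root $r$ times. The imaginary roots have multiplicity $r-1$. This gives
the first formula. For $n=1$ we have $\sigma_w=w$, and the second follows from
the Weyl--Kac formula.
\end{proof}

For example, $r=2$, $n=1$ and $\lambda=0$ give
\[
e^{-\rho}\cZ(\mathfrak A^\ell)=\frac{(vz_1;q)(vz_2;q)(vq;q)^2}{(q;q)} .
\]
At $v=1$ this is Jacobi's triple product identity.

\section{Deforming the Macdonald identities}

We turn to doubly bent ice. The substitution $x_j=\I\xi_j$, $y_j=\I/\xi_j$ will
be called the \emph{Weyl point}. There $1+x_jy_j=0$.

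\begin{lemma}\label{height}
The exponent of $u$ in the weight of a state is nonnegative. The states for which
it is at most a given number agree with the ground state outside a bounded window
of columns. At the Weyl point, $\cZ(\fM^\ell)$ is a power series with constant
term $1$ in $\xi_1$, $\xi_2/\xi_1,\dots,\xi_r/\xi_{r-1}$ and $u/\xi_r$.
\end{lemma}

\begin{proof}
For $c\in\Z+\frac12$, let $\eta_i(c)$ be the number of occupied edges at level
$i$ to the left of $c$, counted relative to the ground state. It has finite
support. The bends give $\eta_0(2p-c)=\eta_0(c)$ and $\eta_r(2p'-c)=\eta_r(c)$.
Conservation of paths gives $\eta_{i-1}(c)\ge\eta_i(c)$ for $c<\ell_i$, and the
opposite inequality for $c>\ell_i$. Hence, for $c\le p$,
\[
\eta_0(c)\ge\dots\ge\eta_r(c)=\eta_r(2p'-c)\ge\dots\ge\eta_0(2p'-c)=\eta_0(c-L).
\]
So $\eta$ decreases weakly along these outward spirals, and is nonnegative on
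them. All but finitely many positions $(i,c)$ lie on one. For the others, put
$\ell_{r+1}=p'$. If $c<\ell_{i+1}$ we have $\eta_i(c)\ge\eta_0(c-L)$ in the same
way, and otherwise $\eta_i(c)\ge\eta_0(2p-c)$. Thus $\eta\ge0$ everywhere.

Following a spiral inward, we see that $\eta_i(c)>0$ forces $\eta_r$ to be
positive at a number of points that tends to infinity with $|c|$. Put
$N_i=\sum_c\eta_i(c)$. The exponent of $u$ is $N_r$, which proves the first two
assertions. Counting occupied horizontal edges in row $j$ shows that the exponent
of $\xi_j$ is $N_{j-1}-N_j$. Only the ground state has all $N_i=0$, which proves
the third.
\end{proof}

For a list of variables $X=(X_1,X_2,\dots)$ put
\[
\sB_f(X)=\prod_af(X_a)\prod_{a<b}(1+X_aX_b).
\]
Let $w$ be the list $(x_1,\dots,x_r,y_1,\dots,y_r)$, and define
\begin{multline*}
\cD_r(x,y)=\cD_0\prod_jf(x_j)\prod_{i<j}(1+x_ix_j)(1+y_ix_j)\\
\times\prod_{l\ge1}\sB_{f'}(u^{2l-1}w)\,\sB_f(u^{2l}w).
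\end{multline*}
Here $\cD_0=(u;q)$ if both boundaries have type $B$, $\cD_0=(-q;q)$ if one has
type $C$ and the other type $D$, and $\cD_0=1$ otherwise.

\begin{theorem}\label{thmrho}
We have $\cZ(\fM^\rho)=\cD_r(x,y)$.
\end{theorem}

\begin{proof}
Record level $i$ by the partition $\mu$ for which the occupied columns are
$i+j-\mu_j$, $j\ge1$.

\emph{Rows.} Consider a row with weights $x,y$, and let $c_1<c_2<\cdots$ be the
occupied columns above it. The $j$th path leaves downward in a column
$c_j'\in[c_j,c_{j+1}]$, and the $c_j'$ are distinct. Its weight is
\[
y\ \text{ if }c_j'=c_j,\qquad
x^{c_j'-c_j-1}\ \text{ if }c_j'=c_{j+1},\qquad
x^{c_j'-c_j-1}(1+xy)\ \text{ otherwise}.
\]
We get the same weight by first moving to a column $c\in[c_j,c_{j+1})$ with
weight $x^{c-c_j}$, and then either staying there with weight $y$ or moving one
more step with weight $1$. On partitions, this removes a horizontal strip and
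then adds a vertical strip. By the Pieri rules, if $\mu$ is identified with the
Schur function $s_\mu(X)$, the row acts by
\[
F(X)\longmapsto F(X,x)\,E_y,\qquad E_y=\prod_a(1+yX_a).
\]

\emph{Boundaries.} Reversing a bend at distance $d$ adds a diagonal hook of size
$2d$. At level $0$ we therefore get the partitions with Frobenius coordinates
$(a\,|\,a)$, $(a+1\,|\,a)$ or $(a\,|\,a+1)$, in types $B$, $C$ or $D$
respectively. Each has weight $\kappa^{\operatorname{rank}\mu}$. By Littlewood's
identities \cite[I.5, Ex.~9]{Mac}, with $X$ replaced by $-\I X$, their sum is
$\sB_f(X)$. At level $r$ we get the conjugate partitions for the bottom type,
with an extra factor $u^{|\mu|}$.

Let $(\ ,\ )$ be the bilinear form for which $(s_\mu,s_{\nu'})=\delta_{\mu\nu}$,
and put $H=\sB_{f'}(uX)$. Then $\cZ(\fM^\rho)$ is obtained by applying the $r$
rows to $\sB_f$ and pairing with $H$. For a list $w$ let $E_w$ be the product of
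the $E_{w_b}$. We have
\[
\sB_f(X,w)=\sB_f(X)\,\sB_f(w)\,E_w .
\]
So the rows send $\sB_f$ to
\[
\prod_jf(x_j)\prod_{i<j}(1+x_ix_j)(1+y_ix_j)\cdot\sB_f\,E_w .
\]
On either side of the form, multiplication by $E_w$ is adjoint to
$F\mapsto F(X,w)$. Hence
\begin{align*}
(\sB_fE_w,\,H)&=\sB_{f'}(uw)\,(\sB_f,\,HE_{qw})\\
&=\sB_{f'}(uw)\,\sB_f(u^2w)\,(\sB_fE_{qw},\,H).
\end{align*}
Iterating gives the infinite product in $\cD_r$, times $(\sB_f,H)$. This last
quantity sums over the partitions allowed at both boundaries. If both types are
$B$, they are the self-conjugate partitions, and the sum is $(u;q)$. If the types
are $C$ and $D$, they have distinct even diagonal hooks, and the sum is $(-q;q)$.
Otherwise only the empty partition is allowed.
\end{proof}

\section{Arbitrary weights and specialization to character formulae}

Put $\theta(z)=(z;q)(q/z;q)$. With $\zeta=(\zeta_1,\dots,\zeta_m)$, define
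\[
\Theta_\ell=\prod_{j}x_j^{\ell_j-j-m}\cdot
\Bigl[\prod_a\zeta_a^{s_a-a}\Bigr]\,
\frac{\cD_m(-1/\zeta,\zeta)}{\cD_0}
\prod_{a,j}\theta(-\zeta_ax_j)\,\theta(-q\zeta_ay_j),
\]
where the brackets denote a coefficient. Collecting factors shows that
\begin{equation}\label{theta}
\frac{\cD_m(-1/\zeta,\zeta)}{\cD_0}=(q;q)^m
\prod_{a<b}\theta\Bigl(\frac{\zeta_a}{\zeta_b}\Bigr)
\theta\Bigl(\frac{-1}{\zeta_a\zeta_b}\Bigr)
\prod_a\theta_f\Bigl(\frac1{\zeta_a}\Bigr)\theta_{f'}\Bigl(\frac u{\zeta_a}\Bigr).
\end{equation}
Here $\theta_f(z)$ is $\theta(\I z)$, $\theta(\I z)\theta(-\I z)$ or $1$, in
types $B$, $C$ or $D$ respectively.

\begin{theorem}\label{thmB}
We have $\cZ(\fM^\ell)=\cD_r(x,y)\,\Theta_\ell$.
\end{theorem}

\begin{proof}
Consider the model $\fM^\rho$ with $k$ rows. Give row $a\le m$ the weights
$(-1/\zeta_a,\zeta_a)$, and give row $m+j$ the weights $(x_j,y_j)$. By
Theorem~\ref{thmrho}, its partition function is
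\begin{multline}\label{big}
\cD_k=\cD_r(x,y)\,\frac{\cD_m(-1/\zeta,\zeta)}{\cD_0}\\
\times\prod_{a,j}(-\zeta_ax_j;q)(-q\zeta_ay_j;q)(x_j/\zeta_a;q)(qy_j/\zeta_a;q).
\end{multline}
For $M\ge0$ let $Z_M$ be the coefficient of $\prod_a\zeta_a^{s_a-a+LM}$ in
$\cD_k$. We compute $Z_M$ in two ways. The symbols $C_M$ and $C_M'$ denote roots
of unity times powers of $u$, and $o(1)$ denotes a power series that tends to
zero $u$-adically as $M\to\infty$.

\emph{From the lattice.} In row $a\le m$ the weight $1+xy$ vanishes, so this row
simply deletes one occupied column $c$. Its weight is $\pm\zeta_a^{c-a}$, where
the sign is the parity of the number of empty columns to the right of $c$. Thus
$Z_M$ sums over the states in which row $a$ deletes column $s_a+LM$.

Among these is a reference state. At level $0$ it reverses the bends with right
ends $s_a+Ll$, $0\le l<M$, and its row $m+j$ deletes column $\ell_j$. Compare the
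last $r$ rows of any other contributing state with those of the reference state.
At the top of these rows, the deleted columns and their mirror images in $p$ are
empty in both states. So $\eta_0$ is still symmetric, and the proof of
Lemma~\ref{height} applies, with a window that does not depend on $M$. For large
$M$, the reference state agrees inside this window with the ground state of
$\fM^\ell$.

In row $m+j$ of the reference state there are $m+j-\ell_j+mM$ vertices of weight
$x_j$ and $mM$ vertices of weight $y_j$. Therefore
\begin{equation}\label{first}
Z_M=C_M\prod_jx_j^{m+j-\ell_j}(x_jy_j)^{mM}\,\bigl(\cZ(\fM^\ell)+o(1)\bigr).
\end{equation}

\emph{From the product.} Replace each $\zeta_a$ by $q^{-M}\zeta_a$ in
\eqref{big}. The last two factors in the product become $1+o(1)$. For the first
two we have
\begin{multline*}
(-q^{-M}\zeta x;q)(-q^{1-M}\zeta y;q)\\
=q^{-M^2}(\zeta^2xy)^M\,\theta(-\zeta x)\,\theta(-q\zeta y)\,(1+o(1)).
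\end{multline*}
Since $\theta(qz)=-z^{-1}\theta(z)$, the expression \eqref{theta} is multiplied
by $\prod_a\zeta_a^{(L-2r)M}$, a root of unity, and a power of $u$. Taking
coefficients gives
\begin{equation}\label{second}
Z_M=C_M'\prod_jx_j^{m+j-\ell_j}(x_jy_j)^{mM}\,\bigl(\cD_r\Theta_\ell+o(1)\bigr).
\end{equation}

\emph{The constant.} At the Weyl point, the four factors in the product in
\eqref{big} combine exactly to $\theta(-\zeta_ax_j)\theta(-q\zeta_ay_j)$. So at
that point
\begin{equation}\label{weyl}
\cD_r\Theta_\ell=Z_0\prod_jx_j^{\ell_j-j-m}.
\end{equation}
The lattice argument with $M=0$ shows that the right side is a power series with
constant term $1$ in the variables of Lemma~\ref{height}. In particular
$\Theta_\ell\ne0$. Now \eqref{first} and \eqref{second} give
$\cZ(\fM^\ell)=C\,\cD_r\Theta_\ell$, where $C$ is a root of unity times a power
of $u$. Both series have constant term $1$ at the Weyl point, so $C=1$.
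\end{proof}

For example, take $r=m=1$ in the formula for $\Theta_\ell$, with top type $B$,
$\ell_1=2$ and $u=0$. Then $\Theta_\ell=1-\I x+x/y$. At the Weyl point this is
$1+\xi+\xi^2$, the character of the vector representation of $SO(3)$.

To state the general result, assume $r\ge4$. The two boundary types, in either
order, select an affine Lie algebra:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$B,B$&$B,C$&$B,D$&$C,C$&$C,D$&$D,D$\\\hline
$D_{r+1}^{(2)}$&$A_{2r}^{(2)}$&$B_r^{(1)}$&$C_r^{(1)}$&$A_{2r-1}^{(2)}$&$D_r^{(1)}$\\\hline
\end{tabular}
\end{center}
For the simple roots $\alpha$, the monomials $e^{-\alpha}$ are the
$\xi_{j+1}/\xi_j$ and one more at each end. In types $B$, $C$, $D$, the extra
monomial is $\xi_1$, $\xi_1^2$, $\xi_1\xi_2$ at the top, and $u/\xi_r$,
$u^2/\xi_r^2$, $u^2/(\xi_{r-1}\xi_r)$ at the bottom. Comparison with the list of
positive roots shows that, at the Weyl point,
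\[
\cD_r=\prod_{\alpha>0}(1-e^{-\alpha})^{\mult\alpha}.
\]

Let $\lambda$ be the dominant weight for which $\lambda+\rho$ has the following
Dynkin labels. The middle labels are $\ell_{j+1}-\ell_j$. The top label is
$2(\ell_1-p)$, $\ell_1-p$ or $\ell_1+\ell_2-2p$, according to the type. The
bottom label is $2(p'-\ell_r)$, $p'-\ell_r$ or $2p'-\ell_{r-1}-\ell_r$. Up to
interchanging the two nodes of a fork, we obtain every dominant weight whose
label at a $B$ end is even and whose two labels at a $D$ end have even sum.

\begin{corollary}\label{corB}
At the Weyl point, $\Theta_\ell=e^{-\lambda}\sum_{\lambda'}\chi_{\lambda'}$. Here
$\lambda'$ runs over the distinct weights obtained from $\lambda$ by
interchanging the nodes of a fork, normalized so that $\lambda'+\rho$ and
$\lambda+\rho$ have the same norm. In particular
$\Theta_\ell=e^{-\lambda}\chi_\lambda$ if neither boundary has type $D$.
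\end{corollary}

\begin{proof}
For a vector $\Lambda$, consider the distinct vectors $\beta$ obtained by
permuting its coordinates and repeatedly applying the reflections $t\mapsto-t$
and $t\mapsto L-t$ to single coordinates. Associate these two reflections with
the top and the bottom boundary. Let $\varepsilon(\beta)$ be the sign of the
permutation, times $-1$ for each reflection used at an end of type $B$ or $C$.
Put
\[
\mathcal N(\Lambda)=\sum_\beta\varepsilon(\beta)\,
\xi^{\Lambda-\beta}\,u^{(|\beta|^2-|\Lambda|^2)/L}.
\]
For $\Lambda=(\ell_j-p)_j$, this is the sum over $\lambda'$ of the Weyl--Kac
numerators \cite{Kac}, multiplied by $e^{-\lambda-\rho}$. The reason is that a
single reflection at a $D$ end is the automorphism that interchanges the two
nodes of the fork.

In rank $k$, the Macdonald identity \cite{Mac72} says that
$\cD_k=\mathcal N(1-p,\dots,k-p)$ at the Weyl point. Extracting the coefficient
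$Z_0$ fixes the first $m$ coordinates of $\beta$ to be $s_a-p$. The remaining
coordinates range over the vectors that occur in $\mathcal N((\ell_j-p)_j)$. So
\eqref{weyl} is a monomial multiple of that sum. Both series have constant term
$1$, and so they are equal. Now divide by $\cD_r$.
\end{proof}

\begin{remark*}
At $u=0$, level $r$ is frozen and only finitely many columns can change. Adjoin
to a state its image under the half-turn about $p$, with occupied and empty edges
exchanged. Then cut the result along the vertical axis instead of the horizontal
one. This gives the models $\mathfrak B$, $\mathfrak C_*$ and $\mathfrak D$ of
\cite{BS}, with $a_1=a_2=1$. Conservation of paths in a quadrant shows that the
numbers of reversed bends in the two pictures differ by a constant. So, up to a
monomial, Theorem~\ref{thmB} identifies the quotient left open in \cite{BS} with
\[
\Bigl[\prod_a\zeta_a^{s_a-a+r}\Bigr]\,\cD_m(-1/\zeta,\zeta)\big|_{u=0}\;
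\prod_{a,j}(1+\zeta_ax_j)(1+\zeta_ay_j).
\]
By the dual Cauchy identity, this is a universal orthogonal or symplectic
character \cite{KT} in the $2r$ variables $x_j,y_j$, rescaled by $\pm\I$. For
$\mathfrak B$ the evaluation is due to Hamel and King \cite{HK15}.
\end{remark*}

\end{document}
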